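\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\K{{\mathcal K}}
\def\f{{\varphi}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\DeclareMathOperator{\Tr}{Tr}

\title{\Huge Gaussian decay of vacuum entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact rate at which the vacuum entanglement between two double cones decays with their distance, for the free scalar field of positive mass in any spacetime dimension. The decay is Gaussian, although the correlations decay only exponentially.
\end{abstract}

\section{Introduction}
The vacuum of a quantum field is entangled between any two spacelike separated regions \cite{HC}, and this entanglement can be distilled \cite{VW}. Both facts follow from the Reeh--Schlieder theorem, which gives no information on the amount. Reznik, Retzker and Silman raised the problem of how the entanglement decays with the distance $L$ between the regions, in comparison with the correlations \cite{RRS}.

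Even for the free scalar field of mass $m>0$, the known bounds are far apart. Two-level detectors switched on for a time $T$ can acquire a negativity of at least $e^{-(L/T)^3}$, and numerical evidence suggests the better lower bound $e^{-(L/T)^2}$ \cite{RRS}. In the opposite direction, Hollands and Sanders bounded the relative entropy of entanglement by a function decaying exponentially in $L$, as the correlations do \cite{HS}. Lattice computations indicate that entanglement falls off much faster than the correlations \cite{MRPR,KS}. To our knowledge, no upper bound decaying faster than exponentially has been proved for the massive field.

Here we close this gap, starting from Longo's work on coherent states \cite{L19}. There, a relative entropy in second quantisation is reduced to the one-particle quadratic form $-(u,\log\Delta\, u)$, which is then evaluated by means of the boosts. We compare the vacuum with a random coherent excitation of a product state, and use the same quadratic form to control the relative entropy between the two. We need no explicit expression for the modular operator $\Delta$ of a double cone, because boosts with complex rapidity give sufficient information on its spectral subspaces.

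The outcome is Theorem \ref{main}. Consider the double cones based on two time-zero balls of radii $R_1,R_2$, with centres at distance $L$. Let $E_R(L)$ be the infimum of the relative entropy $S(\f|\!|\sigma)$ of the vacuum $\f$ over the separable states $\sigma$ of the two local algebras. In every space dimension $d\geq1$,
\[
\lim_{L\to\infty}\frac{\log E_R(L)}{L^2}=-\frac{\pi m}{2\big(\sqrt{R_1}+\sqrt{R_2}\big)^2}\ .
\]
The best probability of extracting a Bell pair by local filters has the same rate. For $R_1=R_2=R$, the largest negativity that two-level detectors can acquire is $\exp\big(-(1+o(1))\pi mL^2/(16R)\big)$ (Corollary \ref{neg}).

Some questions that remain open are collected in the last section. Recent work on the massive modular Hamiltonian can be found in \cite{AF,BCM,HLM}.

\section{Preliminaries on quasi-free states and entanglement}
Let $\cH$ be a separable complex Hilbert space, with scalar product linear on the right. We denote by $V(h)=e^{i\phi(h)}$, $h\in\cH$, the Weyl unitaries on the Bose Fock space, by $\xi$ the vacuum vector and by $\f$ the vacuum state, so $\f(V(h))=e^{-\|h\|^2/2}$.

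Let $H\subset\cH$ be a standard subspace, with modular operator $\Delta$ and modular conjugation $J$, and let $R(H)=\{V(h):h\in H\}''$. On $\K=H+iH=D(\Delta^{1/2})$ we write
\[
x^\sharp=J\Delta^{1/2}x=h-ik\ ,\qquad x=h+ik,\quad h,k\in H\ .
\]
$H$ is \emph{factorial} if $\Im(\cdot,\cdot)$ is nondegenerate on $H$, equivalently if $1$ is not an eigenvalue of $\Delta$. The field $\phi$ and real linear functionals on $H$ are extended to $\K$ by complex linearity. Thus $\f(\phi(x)\phi(y))=(x^\sharp,y)$.

A \emph{two-point form} is a positive Hermitian form $W$ on $\K$ that differs from $\|x\|^2$ by the Hermitian extension of a real symmetric form on $H$. It defines a quasi-free state $\psi(V(h))=e^{-W(h)/2}$ of the Weyl algebra. We set
\[
W_s(x)=(1-s)W(x)+sW(x^\sharp)\ ,\qquad \|x\|_s^2=(1-s)\|x\|^2+s\|x^\sharp\|^2\ ,\qquad 0<s<1\ .
\]
A continuous real linear functional $\ell$ on $H$ defines the \emph{coherent excitation}
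\[
\psi^\ell(V(h))=e^{i\ell(h)}\psi(V(h))\ .
\]
Such a functional has the form $\ell_u=2\Im(u,\cdot)$ with $u\in\cH$, and $\psi^{\ell_u}=\psi\circ{\rm Ad}\,V(u)^*$. So $\psi^\ell$ is normal on $R(H)$ if $\psi$ is.

We shall use the following known facts, where $S$ is Araki's relative entropy.

\begin{proposition}\label{known}
\begin{itemize}
\item[$(a)$] {\rm\cite{L19,CLR}} If $u\in H$, then $S(\f^{\ell_u}|\!|\f)=-(u,\log\Delta\,u)$ on $R(H)$.
\item[$(b)$] {\rm\cite{AY}} Let $\ell_1,\dots,\ell_N$ be real linear functionals on $H$ with $\sum_r|\ell_r(x)|^2\leq\frac12\|x\|^2$ on $\K$. The quasi-free state with two-point form $\|x\|^2-\sum_r|\ell_r(x)|^2$ is normal on $R(H)$.
\item[$(c)$] {\rm\cite{OP}} For normal states, $S$ does not increase under normal unital completely positive maps, and $\|\psi-\sigma\|^2\leq2S(\psi|\!|\sigma)$. If an increasing sequence of von Neumann subalgebras generates the algebra, the relative entropies of the restrictions converge to $S(\psi|\!|\sigma)$.
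\end{itemize}
\end{proposition}
\noindent
Item $(b)$ is the Araki--Yamagami quasi-equivalence criterion, in the case of two-point forms that define equivalent norms and have a difference of finite rank.

Let now $\f$ be a normal state of a tensor product $\A_1\bar\otimes\A_2$ of von Neumann algebras. As in \cite{HS}, a state is \emph{separable} if it is a norm convergent sum of products of positive normal functionals. The \emph{relative entropy of entanglement} is
\[
E_R=\inf\{S(\f|\!|\sigma):\ \sigma\ \text{separable}\}\ .
\]
A \emph{filter} is a completely positive map $\Phi_i:M_2(\CC)\to\A_i$ with $\Phi_i(1)\leq1$. Let $\Pi$ be the projection onto the Bell vector $(|00\rangle+|11\rangle)/\sqrt2$, and let $0<\eta<1/2$. We define $P_\eta$ as the supremum of the success probability $\rho(1)$ over all functionals $\rho=\f\circ(\Phi_1\otimes\Phi_2)$ with $\rho(\Pi)\geq(1-\eta)\rho(1)$. Then
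\begin{equation}\label{EP}
E_R\geq\tfrac12\big(\sqrt{1-\eta}-\sqrt\eta\big)^2P_\eta\ .
\end{equation}
Indeed, put $p_1=\rho(\Pi)$ and $p_2=\rho(1-\Pi)$. Let $q_1,q_2$ be the same quantities with $\f$ replaced by a separable state $\sigma$. Then $q_1\leq q_2$. Since the classical relative entropy dominates the squared Hellinger distance, monotonicity gives
\[
S(\f|\!|\sigma)\geq(\sqrt{p_1}-\sqrt{q_1})^2+(\sqrt{p_2}-\sqrt{q_2})^2\geq\tfrac12(\sqrt{p_1}-\sqrt{p_2})^2\ .
\]

\section{A general entropy estimate}
We first rewrite Longo's formula as an average of squared norms. For a functional $\ell$, let $\|\ell\|_s$ be the norm dual to $\|\cdot\|_s$.

\begin{lemma}\label{average}
If $u\in H$, then $\displaystyle S(\f^{\ell_u}|\!|\f)=\frac12\int_0^1\|\ell_u\|_s^2\,ds$.
\end{lemma}
\begin{proof}
For $x\in\K$ we have $i\ell_u(x)=(u,x)-(\Delta^{1/2}u,\Delta^{1/2}x)$, and $\|x\|_s^2$ is the quadratic form of $1-s+s\Delta$. With $\mu_u$ the spectral measure of $\Delta$ in $u$, this gives
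\[
\int_0^1\|\ell_u\|_s^2\,ds=\int_0^1\!\!\int\frac{(1-t)^2}{1-s+st}\,d\mu_u(t)\,ds=\int(t-1)\log t\,d\mu_u(t)\ .
\]
From $\Delta^{1/2}u=Ju$ and $J\Delta J=\Delta^{-1}$ we get $\int t\log t\,d\mu_u=-\int\log t\,d\mu_u$. So the right hand side is $-2(u,\log\Delta\,u)$, and Proposition \ref{known}$(a)$ applies.
\end{proof}

The same norms control a change of the two-point form.

\begin{proposition}\label{entropy}
Let $H$ be factorial. Let $\psi,\sigma$ be normal quasi-free states of $R(H)$ with two-point forms $W',W$, where $W(x)>0$ for $x\neq0$. Let $\varepsilon(s)$ be the Hilbert--Schmidt norm of $W'-W$ with respect to the scalar product $W_s$. If $\varepsilon(1/2)\leq1/2$, then
\[
S(\psi|\!|\sigma)\leq\frac12\int_0^1\varepsilon(s)^2\log\frac{2e}{s(1-s)}\,ds\ .
\]
\end{proposition}
\begin{proof}
There is an increasing sequence of finite dimensional symplectic subspaces of $H$ with dense union, and restriction does not increase $\varepsilon(s)$. By Proposition \ref{known}$(c)$, it suffices to treat one such subspace $E$.

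Fix a symplectic basis of $E$, with fields $\phi_j$, and regard forms as matrices. The density matrix of $\sigma$ is proportional to $\exp(-\frac12\sum G_{jk}\phi_j\phi_k)$, with $G$ real symmetric. Hence $S(\sigma^\ell|\!|\sigma)=\frac12\sum G_{jk}\ell_j\ell_k$. Now $E$ is a standard subspace of $E+iE$ with the scalar product $W$, so Lemma \ref{average} gives
\[
G=\int_0^1W_s^{-1}ds\ .
\]
In Williamson normal form, a mode with mean occupation number $n$ contributes the eigenvalues $n+s$ and $n+1-s$ to $W_s$. Its von Neumann entropy is
\[
(n+1)\log(n+1)-n\log n=1+\int_0^1\log(n+s)\,ds\ .
\]
Thus the von Neumann entropy of $\sigma$ is $S(\sigma)=\frac12\dim E+\frac12\int_0^1\log\det W_s\,ds$, and similarly for $\psi$. As $W'_s-W_s=W'-W$, we obtain
\[
S(\psi|\!|\sigma)=S(\sigma)-S(\psi)+\tfrac12\Tr G(W'-W)=\frac12\int_0^1\Tr(X_s-1-\log X_s)\,ds\ ,
\]
where $X_s=W_s^{-1/2}W'_sW_s^{-1/2}$ satisfies $\Tr(X_s-1)^2\leq\varepsilon(s)^2$.

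We have $W'_s\geq2s(1-s)W'_{1/2}$ and $W_s\leq2W_{1/2}$. By hypothesis $W'_{1/2}\geq\frac12W_{1/2}$, so $X_s\geq s(1-s)/2$. The statement follows because $t-1-\log t\leq(t-1)^2\log(e/t_0)$ whenever $t\geq t_0$ and $0<t_0\leq1$.
\end{proof}

\section{Local vectors at complex rapidity}
From now on $\cH=L^2(\mathfrak H_m,d\Omega)$, where $\mathfrak H_m\subset\RR^{d+1}$ is the positive hyperboloid of mass $m>0$ and $d\Omega=d{\bf p}/2p_0$. Positive constants $C,c$ may change from line to line. They depend on $d$, $m$, the radii and parameters that have been fixed, but never on $L$.

We use the coordinates adapted to the boosts in the direction $x_1$:
\[
p=(M\cosh\theta,\ M\sinh\theta,\ p_\perp)\ ,\qquad M=\sqrt{m^2+p_\perp^2}\ ,\qquad d\Omega=\tfrac12\,d\theta\,dp_\perp\ .
\]
The variable $p_\perp\in\RR^{d-1}$ stays real, and is absent if $d=1$. The rapidity $\theta=\tau+i\alpha$ may be complex. Setting $\nu=M\cosh\tau\geq m$, we have
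\begin{equation}\label{kin}
\Im p_1=\nu\sin\alpha\ ,\qquad
\Re\sqrt{M-p_0}=\sqrt{2M}\cosh\frac\tau2\,\Big|\sin\frac\alpha2\Big|\leq\sqrt{2\nu}\,\Big|\sin\frac\alpha2\Big|\ .
\end{equation}
Square roots have nonnegative real part unless stated otherwise.

Let $H$ be the real subspace of the double cone based on the ball $|{\bf x}|<R$. It is the closure of the set of restrictions to $\mathfrak H_m$ of the functions
\begin{equation}\label{profile}
F(p)=\hat h({\bf p})+ip_0\hat k({\bf p})\ ,
\end{equation}
with $h,k$ real test functions supported in the ball. It is standard and factorial \cite{Ar,FG}.

Complex $h,k$ give a subspace of $\K$ which is dense in the graph norm, and there
\[
\|x\|^2+\|x^\sharp\|^2=\int\big(p_0^{-1}|\hat h|^2+p_0|\hat k|^2\big)d{\bf p}\ .
\]
Pair $h$ and $k$ with a plane wave, cut off within distance $(1+|{\bf p}|)^{-1}$ of the ball. This shows that the function $F=F_x$ in \eqref{profile} satisfies
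\begin{equation}\label{PW}
|F_x(p)|\leq C(1+|p|)\,e^{R|\Im{\bf p}|}\big(\|x\|+\|x^\sharp\|\big)\ ,\qquad p\in\CC^{d+1}\ .
\end{equation}
By continuity, every $x\in\K$ has an entire \emph{profile} $F_x$ obeying \eqref{PW}, and $F_{x^\sharp}(p)=\overline{F_x(-\bar p)}$.

If $\|x^\sharp\|^2\leq e^\lambda\|x\|^2$, then \eqref{PW} bounds $\log|F_x|$ linearly in $\lambda$. We are going to replace $\lambda$ by $\sqrt\lambda$, with the best constant. The tool is a Phragm\'en--Lindel\"of argument.

\begin{lemma}\label{PL}
Let $R,T>0$ and let $v$ be subharmonic on $\CC\setminus[0,\infty)$. Suppose that $\limsup v\leq0$ at every point of $[0,\infty)$, and that $v(z)\leq T+R|\Im z|$. Then
\[
v(z)\leq\sqrt{8RT/\pi}\ \Re\sqrt{-z}+R|\Im z|\ .
\]
\end{lemma}
\begin{proof}
Put $a=2T/(\pi R)$. Define
\[
u(z)=R\,\Im\int_0^z\sqrt{1+a/\zeta}\,d\zeta\ ,\qquad\Im z>0\ ,
\]
and extend $u$ to $\CC$ by continuity and by $u(\bar z)=u(z)$. On $[0,\infty)$ we have $u=0$. On $(-\infty,-a]$ we have $u=R\int_0^a\sqrt{a/t-1}\,dt=T$. The normal derivative vanishes on $(-a,0)$, so $u$ is harmonic off the two half-lines. Moreover $u=R|\Im z|+O(1)$.

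Thus $v-u$ is subharmonic and bounded above on the complement of the half-lines, with $\limsup\leq0$ at all finite boundary points. By the extended maximum principle, $v\leq u$.

The function $w\mapsto|\Im\sqrt w|=\sqrt{(|w|-\Re w)/2}$ is subadditive. Hence, for $0<\vartheta<\pi$,
\[
\frac d{dr}u(re^{i\vartheta})\leq R\,\Big|\Im\sqrt{e^{2i\vartheta}+ae^{i\vartheta}/r}\Big|\leq R\sin\vartheta+R\sqrt{a/r}\,\sin\frac\vartheta2\ .
\]
We integrate in $r$ and use $2R\sqrt a=\sqrt{8RT/\pi}$.
\end{proof}

\begin{lemma}\label{growth}
Let $\lambda\geq1$ and let $x\in\K$ satisfy $\|x^\sharp\|^2\leq e^\lambda\|x\|^2$. At the point $p$ with coordinates $(\tau+i\alpha,p_\perp)$ we have
\[
|F_x(p)|\leq C\lambda^d\exp\Big(\sqrt{8R\lambda\nu/\pi}\ \Big|\sin\frac\alpha2\Big|+C\nu\Big)\|x\|\ ,
\]
with $C$ depending only on $d,m,R$.
\end{lemma}
\begin{proof}
Let $\|x\|=1$. We first show that
\begin{equation}\label{real}
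|F_x(q)|\leq C\lambda^dq_0\ ,\qquad q\in\mathfrak H_m\ .
\end{equation}
With $r=m/(4\sqrt d)$, the function
\[
g({\bf z})=q_0^{-1}F_x\big(\sqrt{m^2+({\bf q}+{\bf z})^2},\ {\bf q}+{\bf z}\big)
\]
is holomorphic on the polydisc $|z_j|\leq2r$, where it is bounded by $Ce^{\lambda/2}$ thanks to \eqref{PW}. Its $L^2$ norm on the cube $[-r,r]^d$ is at most $C$, because $\|x\|=1$.

Let $g_n$ be the Taylor polynomial of $g$ of degree less than $n=\lceil\lambda\rceil$ in each variable. On the cube, $|g-g_n|\leq Ce^{\lambda/2}2^{-n}\leq C$. Expanding $g_n$ in Legendre polynomials, we get $|g(0)|=|g_n(0)|\leq Cn^d\|g_n\|_{L^2}\leq C\lambda^d$. This is \eqref{real}.

Now fix $p_\perp$, use $z=p_0-M$ as a variable, and set
\[
w(z)=\max_\pm\big|F_x\big(M+z,\ \pm\sqrt{z(z+2M)},\ p_\perp\big)\big|\ .
\]
The function $w$ is continuous. Its logarithm is subharmonic away from the two branch points, hence everywhere. We have $|\Im p_1|\leq|\Im z|+M$ and $1+|p|\leq C(M+|z|)$. Also,
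\[
M+|z|\leq|\sqrt M+\sqrt{-z}|^2\leq2(M+|z|)\ .
\]
By \eqref{PW} and \eqref{real}, for $C$ large enough the function
\[
v(z)=\log\frac{w(z)}{C\lambda^de^{RM}\,|\sqrt M+\sqrt{-z}|^2}
\]
satisfies the hypotheses of Lemma \ref{PL} with $T=\lambda/2$. We conclude by \eqref{kin}, since $M\leq\nu$ and $|z|\leq2\nu$.
\end{proof}

The constant in Lemma \ref{PL} is attained asymptotically. For $r,\kappa>0$ put
\begin{equation}\label{f}
f_{r,\kappa}(z)=\frac{\cosh\pi\kappa}\pi\int_{-r}^re^{izt}\Big(\frac{r+t}{r-t}\Big)^{i\kappa}\frac{dt}{\sqrt{r^2-t^2}}\ .
\end{equation}
This is a classical Coulomb wave function. It is the Fourier transform of an eigenfunction of the M\"obius flow of the interval $(-r,r)$, which is the modular flow along the time axis in the massless theory \cite{HL}.

\begin{lemma}\label{extremal}
Let $f=f_{r,\kappa}$ and $b=\sqrt{8\kappa r}$. Then
\[
|f(z)|\leq\exp\big(b\,\Re\sqrt{-z}+r|\Im z|\big)\ ,\qquad z\in\CC\ .
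\]
As $\kappa\to\infty$ with $r$ fixed, uniformly on compact subsets of $\CC\setminus[0,\infty)$,
\[
f(z)=\big(2\pi b\sqrt{-z}\big)^{-1/2}e^{b\sqrt{-z}}\,(1+o(1))\ .
\]
\end{lemma}
\begin{proof}
The beta integral gives $f(0)=1$, and integration by parts gives
\[
(zf')'+(r^2z+2\kappa r)f=0\ .
\]
So $f$ is real on $\RR$. The function $f^2+zf'^2/(r^2z+2\kappa r)$ is nonincreasing on $[0,\infty)$, because $z(r^2z+2\kappa r)$ is increasing. Hence $|f|\leq1$ there. By \eqref{f}, $|f(z)|\leq e^{\pi\kappa+r|\Im z|}$ everywhere. Lemma \ref{PL} with $T=\pi\kappa$ gives the first statement.

Next we have
\[
f(z)=\frac1{2\pi i}\oint e^{izt}\Big(\frac{t+r}{t-r}\Big)^{i\kappa}\frac{dt}{t\sqrt{1-r^2/t^2}}\ ,
\]
with principal branches and a contour surrounding $[-r,r]$, as one sees by collapsing the contour onto the interval. Choose the circle $t=t_0e^{i\vartheta}$, where $izt_0=2i\kappa r/t_0=\frac b2\sqrt{-z}$. Its radius is of order $\sqrt\kappa$, so on it
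\[
\kappa\log\frac{t+r}{t-r}=\frac{2\kappa r}t+O(\kappa^{-1/2})\ .
\]
With $I_0$ the modified Bessel function, we obtain
\[
f(z)=\frac1{2\pi}\int_0^{2\pi}e^{b\sqrt{-z}\cos\vartheta}\big(1+O(\kappa^{-1/2})\big)d\vartheta
=I_0(b\sqrt{-z})+O(\kappa^{-1/2})\,I_0(b\,\Re\sqrt{-z})\ .
\]
It remains to use $I_0(w)\sim e^w/\sqrt{2\pi w}$, valid in closed subsectors of $\Re w>0$.
\end{proof}

\section{Entanglement between distant double cones}
Let $H_1$ and $H_2$ be the standard subspaces of the double cones of radii $R_1$ and $R_2$ centred at the time-zero points $(L,0,\dots,0)$ and $0$, with $L>R_1+R_2$. Set $\A_i=R(H_i)$. By the split property \cite{Bu,HS}, the vacuum is a normal state of $\A_1\bar\otimes\A_2=R(H_1\oplus H_2)$. It is quasi-free, with two-point form
\[
W'(x\oplus y)=\|x\|^2+\|y\|^2+2\Re(x,y)\ ,\qquad x\in\K_1,\ y\in\K_2\ .
\]
We define $\varrho$, $\Lambda$ and $\beta\in(0,\pi/2)$ by
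\begin{equation}\label{const}
\varrho=\sqrt{R_1}+\sqrt{R_2}\ ,\qquad\Lambda=\frac{\pi mL^2}{2\varrho^2}\ ,\qquad
\sin^2\beta=\frac{\sqrt{R_1}}\varrho\ ,\qquad\cos^2\beta=\frac{\sqrt{R_2}}\varrho\ .
\end{equation}
For $x\in\K_1$, we let $F_x$ be the profile of its translate to the origin. For every $0<\alpha<\pi$ we have
\begin{align}
(x,y)&=\int_{\Im\theta=\alpha}e^{iLp_1}\,\overline{F_x(\bar p)}\,F_y(p)\,d\Omega\ ,\label{exch}\\
(x^\sharp,y)&=\int_{\Im\theta=\alpha}e^{iLp_1}\,F_x(-p)\,F_y(p)\,d\Omega\ .\label{pair}
\end{align}
For test functions this is a shift of the contour from $\alpha=0$, allowed because $L>R_1+R_2$. The general case follows by density, using \eqref{kin} and \eqref{PW}. Note that $-p$ has coordinates $(\theta-i\pi,-p_\perp)$.

Let $P_i$ be the spectral projection of $\log\Delta_i$ for $(0,\infty)$. Let $\cH_{i,j}$ be the spectral subspace for $(j,j+1]$, $j=0,1,\dots$ On $P_1\K_1\times P_2\K_2$ we consider the sesquilinear form $A$ and the bilinear form $B$ given by
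\[
A(x,y)=(x,y)\ ,\qquad B(x,y)=(x^\sharp,y)\ .
\]
Since $H_i$ is factorial, every $x\in\K_i$ is the orthogonal sum $x=x^++(x^-)^\sharp$, where $x^+=P_ix$ and $x^-=P_ix^\sharp$. By locality $(x^\sharp,y^\sharp)=\overline{(x,y)}$, so
\begin{equation}\label{split}
(x,y)=A(x^+,y^+)+\overline{A(x^-,y^-)}+B(x^-,y^+)+\overline{B(x^+,y^-)}\ .
\end{equation}
We call \emph{blocks} the restrictions $A_{jk}$ and $B_{jk}$ to $\cH_{1,j}\times\cH_{2,k}$. The \emph{level} of $A_{jk}$ is $n=\max(j,k)+1$, and that of $B_{jk}$ is $n=j+k+2$. There are at most $3n$ blocks of level $n$. We write $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm with respect to the scalar product of $\cH$.

\begin{lemma}\label{blocks}
Fix $0<\delta<1/2$. For $L$ large enough, every block $Z$ of level $n$ satisfies
\[
\|Z\|_{\rm HS}^2\leq Ce^{\delta n}\ .
\]
If $n\leq(1-2\delta)\Lambda$, then also $\|Z\|_{\rm HS}\leq Ce^{-cL}$. The constants do not depend on the block.
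\end{lemma}
\noindent
The proof is postponed to Section \ref{proofblocks}.

\subsection{The upper bound}
The blocks of low level are small enough to be produced by shared classical noise. This is the usual mechanism behind the separability of Gaussian states \cite{WW}. The remaining blocks cost very little entropy.

\begin{lemma}\label{upper}
Fix $0<\delta<1/2$. For $L$ large enough, $E_R\leq C\Lambda\,e^{-(1-2\delta)^2\Lambda}$.
\end{lemma}
\begin{proof}
We keep only the blocks of level $n\leq(1-2\delta)\Lambda$. We truncate the singular value expansion of each of them to finite rank, with Hilbert--Schmidt error at most $e^{-\Lambda}$. This gives finite rank forms $A^0,B^0$. By Lemma \ref{blocks}, for large $L$,
\[
\|A^0\|+\|B^0\|\leq C\Lambda^2e^{-cL}\leq\tfrac14\ .
\]
Let $K^0(x,y)$ be the right hand side of \eqref{split} with $A^0,B^0$ in place of $A,B$. It is the sesquilinear extension of the real form
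\[
K^0(h,k)=2\Re(A^0+B^0)(P_1h,P_2k)\ ,\qquad h\in H_1,\ k\in H_2\ .
\]
By the singular value decomposition on the real Hilbert spaces $P_i\cH$, there are real linear functionals such that
\[
K^0(h,k)=\sum_{r=1}^N\ell_{1,r}(h)\,\ell_{2,r}(k)\ ,\qquad
\sum_r\ell_{i,r}(h)^2\leq\tfrac12\|P_ih\|^2\quad(h\in H_i)\ .
\]
The parallelogram law and $\|x^-\|\leq\|(x^-)^\sharp\|$ then give
\begin{equation}\label{ell}
\sum_r|\ell_{i,r}(x)|^2\leq\tfrac14\big(\|x^+\|^2+\|x^-\|^2\big)\leq\tfrac14\|x\|^2\ ,\qquad x\in\K_i\ .
\end{equation}

\emph{The separable state.} By Proposition \ref{known}$(b)$, the form $\|x\|^2-2\sum_r|\ell_{i,r}(x)|^2$ defines a normal state $\psi_i$ of $\A_i$. Let $(\zeta_{1,r},\zeta_{2,r})$, $r=1,\dots,N$, be independent centred Gaussian pairs with variances $2$ and covariance $1$. Put
\[
\sigma={\mathbb E}\big[\psi_1^{\,\zeta_1\cdot\ell_1}\otimes\psi_2^{\,\zeta_2\cdot\ell_2}\big]\ ,\qquad\zeta_i\cdot\ell_i=\sum_r\zeta_{i,r}\ell_{i,r}\ .
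\]
The joint density of $(\zeta_1,\zeta_2)$ is continuous. It is therefore a countable positive combination of characteristic functions of products of dyadic cubes, and so $\sigma$ is separable. Evaluating on Weyl unitaries, we see that $\sigma$ is quasi-free, with two-point form
\[
W(x\oplus y)=\|x\|^2+\|y\|^2+2\Re K^0(x,y)\ .
\]
By \eqref{ell}, $|K^0(x,y)|\leq\frac14\|x\|\|y\|$. Hence
\begin{equation}\label{Ws}
W_s(x\oplus y)\geq\tfrac12\big(\|x\|_s^2+\|y\|_s^2\big)\ .
\end{equation}

\emph{The entropy.} The spaces $\cH_{i,j}$ and $\cH_{i,j}^\sharp$, $j\geq0$, are mutually orthogonal and total in $\K_i$ for each norm $\|\cdot\|_s$. Let $w_j(s)=1-s+se^j$. For $x\in\cH_{i,j}$,
\[
\|x\|_s^2\geq w_j(s)\|x\|^2\ ,\qquad\|x^\sharp\|_s^2\geq w_j(1-s)\|x\|^2\ .
\]
Let $\varepsilon(s)$ be as in Proposition \ref{entropy}. By \eqref{split} and \eqref{Ws}, $\varepsilon(s)^2\leq8\big(\Sigma(s)+\Sigma(1-s)\big)$, where
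\[
\Sigma(s)=\sum_{j,k}\left(\frac{\|(A-A^0)_{jk}\|_{\rm HS}^2}{w_j(s)\,w_k(s)}+\frac{\|(B-B^0)_{jk}\|_{\rm HS}^2}{w_j(1-s)\,w_k(s)}\right)\ .
\]
Now $w_j(s)\geq\max(1,se^j)\geq(se^j)^{1-\delta}$. So the denominator of a block of level $n$ is at least $\big(s(1-s)e^{n-2}\big)^{1-\delta}$. By Lemma \ref{blocks},
\begin{align*}
\varepsilon(s)^2&\leq C\big(s(1-s)\big)^{\delta-1}\Big(e^{-2\Lambda}+\sum_{n>(1-2\delta)\Lambda}n\,e^{-(1-2\delta)n}\Big)\\
&\leq C\big(s(1-s)\big)^{\delta-1}\Lambda\,e^{-(1-2\delta)^2\Lambda}\ .
\end{align*}
In particular $\varepsilon(1/2)\leq1/2$ for large $L$. Proposition \ref{entropy} now gives the required bound on $S(\f|\!|\sigma)$.
\end{proof}

\subsection{The lower bound}
We follow the strategy of \cite{RRS}: find two local modes whose pair amplitude dominates their noise, and then filter. The new ingredient is the choice of the modes.

\begin{lemma}\label{modes}
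Fix $\epsilon>0$. For large $L$ there are nonzero vectors $x\in\K_1$, $y\in\K_2$ such that
\[
Q\equiv\frac{|(x^\sharp,y)|}{\|x\|\,\|y\|}\to\infty\quad(L\to\infty)\ ,\qquad
\frac{|(x^\sharp,y)|^2}{\|x^\sharp\|^2\|y^\sharp\|^2}\geq e^{-(1+\epsilon)\Lambda}\ .
\]
If $R_1=R_2$, we can take $x$ to be a translate of $y$.
\end{lemma}
\begin{proof}
For $0<\delta<\frac12\sin2\beta$ set
\[
a_1=\sin^3\beta+\delta\cos\beta\ ,\quad a_2=\cos^3\beta+\delta\sin\beta\ ,\quad
r_i=(1-\delta)R_i\ ,\quad\kappa_i=\frac{ma_i^2L^2}{4r_i}\ .
\]
By \eqref{const}, $\sin^6\beta/R_1+\cos^6\beta/R_2=\varrho^{-2}$. So we can fix $\delta$ small enough that
\[
2\pi(\kappa_1+\kappa_2)\leq(1+\epsilon)\Lambda\ .
\]
Let $h\geq0$ be a nonzero test function supported in $|{\bf x}|<\delta\min(R_1,R_2)$. By finite propagation speed, if $|t|\leq r_i$ then $e^{itp_0}\hat h({\bf p})$ belongs to the real subspace of the centred ball of radius $R_i$. Its profile is given by the same expression on the complex mass shell.

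Write $f_i=f_{r_i,\kappa_i}$. Integrating over $t$ as in \eqref{f}, we obtain $x\in\K_1$ and $y\in\K_2$ such that, on the complex mass shell,
\[
F_x(p)=f_1(p_0-m)\hat h({\bf p})\ ,\qquad F_y(p)=f_2(p_0-m)\hat h({\bf p})\ .
\]
As $|f_i|\leq1$ on $[0,\infty)$ and $|f_i|\leq e^{\pi\kappa_i}$ on $\RR$, we have
\[
\|x\|,\|y\|\leq C\ ,\qquad\|x^\sharp\|\leq Ce^{\pi\kappa_1}\ ,\qquad\|y^\sharp\|\leq Ce^{\pi\kappa_2}\ .
\]
It therefore suffices to show that $|(x^\sharp,y)|\to\infty$.

We use \eqref{pair} with $\alpha=2\beta$. Since $\sqrt{8\kappa_ir_i}=\sqrt{2m}\,a_iL$, Lemma \ref{extremal} bounds the integrand by $Ce^{L\Re\Psi+C\nu}$, where
\[
\Psi=ip_1+\sqrt{2m}\,\big(a_1\sqrt{m+p_0}+a_2\sqrt{m-p_0}\big)\ .
\]
At $p_\perp=0$ and $\theta=2it$, $0<t<\pi/2$, we have
\[
\Psi=2m(a_1\cos t+a_2\sin t)-m\sin2t\ .
\]
At $t=\beta$ this has value $2m\delta$ and derivative zero. Near that point $\Psi$ is holomorphic in $\theta$ and even in $p_\perp$, so $(\tau,p_\perp)=0$ is a critical point on our contour.

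The real part of a square root does not decrease when a positive number is added to its argument. Hence, by \eqref{kin}, on the whole contour
\[
\Re\sqrt{m+p_0}\leq\sqrt{2\nu}\cos\beta\ ,\qquad\Re\sqrt{m-p_0}\leq\sqrt{2\nu}\sin\beta\ .
\]
Using $2\sqrt{m\nu}\leq m+\nu$, we get
\[
\Re\Psi\leq2\sqrt{m\nu}\,\big(\tfrac12\sin2\beta+\delta\big)-\nu\sin2\beta
\leq2m\delta-(\nu-m)\big(\tfrac12\sin2\beta-\delta\big)\ .
\]
So the critical point is a nondegenerate maximum of $\Re\Psi$. The complement of a small fixed neighbourhood of it contributes $O(e^{2m\delta L-cL})$ to the integral.

In that neighbourhood, by Lemma \ref{extremal}, the integrand is $L^{-1}e^{L\Psi}(g+o(1))$ uniformly, with $g$ continuous. Moreover $g(0)\neq0$, because $\hat h$ is positive at purely imaginary momenta. We rescale $(\tau,p_\perp)$ by $L^{-1/2}$ and apply dominated convergence. The limiting Gaussian integral is nonzero, so
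\[
|(x^\sharp,y)|\sim c\,L^{-1-d/2}e^{2m\delta L}\ .
\]
This tends to infinity. If $R_1=R_2$, then $f_1=f_2$, which gives the last statement.
\end{proof}

\begin{lemma}\label{lower}
Fix $\epsilon>0$ and $0<\eta<1/2$. For $L$ large enough, $P_\eta\geq e^{-(1+\epsilon)\Lambda}$.
\end{lemma}
\begin{proof}
Take $x,y$ from Lemma \ref{modes}, and multiply $x$ by a phase so that $(x^\sharp,y)>0$. Since $(x^\sharp,y)=(y^\sharp,x)$, the Schwarz inequality gives $\|x^\sharp\|\geq Q\|x\|$ and $\|y^\sharp\|\geq Q\|y\|$. The operators
\[
b_1=\frac{\phi(x)}{\sqrt{\|x^\sharp\|^2-\|x\|^2}}\ ,\qquad b_2=\frac{\phi(y)}{\sqrt{\|y^\sharp\|^2-\|y\|^2}}
\]
satisfy $[b_i,b_i^*]=1$, and each generates a type I factor in the corresponding $\A_i$. With $n_i=\|b_i\xi\|^2$ and $\gamma=\f(b_1b_2)$, we have
\[
n_i\leq\frac1{Q^2-1}\ ,\qquad\gamma=Q\sqrt{n_1n_2}\ ,\qquad\gamma^2\geq e^{-(1+\epsilon)\Lambda}\ .
\]
By Wick's theorem, $\|b_1b_2\xi\|^2\leq\gamma^2+2n_1n_2=\gamma^2(1+o(1))$.

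Let $e^{(i)}_{kl}\in\A_i$, $k,l\in\{0,1\}$, be the matrix units of the two lowest levels of $b_i^*b_i$. Thus $e^{(i)}_{01}=e^{(i)}_{00}b_i$ and $1-e^{(i)}_{00}\leq b_i^*b_i$. It follows that
\begin{equation}\label{entries}
\begin{gathered}
\f(e^{(i)}_{11})\leq n_i\ ,\qquad\f(e^{(1)}_{00}e^{(2)}_{00})\geq1-n_1-n_2\ ,\\
\f(e^{(1)}_{01}e^{(2)}_{01})=(e^{(1)}_{00}e^{(2)}_{00}\xi,\ b_1b_2\xi)=\gamma(1+o(1))\ .
\end{gathered}
\end{equation}
The number $\f(e^{(1)}_{11}e^{(2)}_{11})$ lies between $|\f(e^{(1)}_{01}e^{(2)}_{01})|^2$ and $\|b_1b_2\xi\|^2$, so it equals $\gamma^2(1+o(1))$.

Put $t_i=\sqrt{Qn_i}$. Then $t_1t_2=\gamma$, and $t_i\leq1$ for large $L$. We use the filters
\[
\Phi_i(|k\rangle\langle l|)=t_i^{\,2-k-l}e^{(i)}_{kl}\ .
\]
For $\rho=\f\circ(\Phi_1\otimes\Phi_2)$, the four matrix entries on the span of $|00\rangle,|11\rangle$ are $\gamma^2(1+o(1))$. The other two diagonal entries are at most $Qn_1n_2=\gamma^2/Q$. Hence $\rho(1)=2\gamma^2(1+o(1))$ and $\rho(\Pi)/\rho(1)\to1$.
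\end{proof}

Since $\delta$ and $\epsilon$ are arbitrary, Lemmas \ref{upper} and \ref{lower} and the inequality \eqref{EP} give our main result.

\begin{theorem}\label{main}
Consider the free scalar field of mass $m>0$ on $\RR^{d+1}$, $d\geq1$, and the double cones based on two time-zero balls of radii $R_1,R_2$ with centres at distance $L$. In the vacuum state, for every $0<\eta<1/2$,
\[
\lim_{L\to\infty}\frac{\log E_R(L)}{L^2}=\lim_{L\to\infty}\frac{\log P_\eta(L)}{L^2}=-\frac{\pi m}{2\big(\sqrt{R_1}+\sqrt{R_2}\big)^2}\ .
\]
\end{theorem}

The negativity of a two-qubit state is the sum of the moduli of the negative eigenvalues of its partial transpose. Let ${\mathcal N}(L)$ be the supremum of the negativity of $\f\circ(\Phi_1\otimes\Phi_2)$ over \emph{unital} filters. These describe arbitrary, initially uncorrelated two-level detectors operating in the two double cones. Let $D(L)$ be the norm distance of $\f$ from the separable states.

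\begin{corollary}\label{neg}
If $R_1=R_2=R$, then
\[
\lim_{L\to\infty}\frac{\log{\mathcal N}(L)}{L^2}=\lim_{L\to\infty}\frac{\log D(L)}{L^2}=-\frac{\pi m}{16R}\ .
\]
\end{corollary}
\begin{proof}
On two qubits the negativity is Lipschitz and vanishes on separable states. So ${\mathcal N}\leq CD\leq C\sqrt{2E_R}$, by Proposition \ref{known}$(c)$.

Conversely, in the proof of Lemma \ref{lower} we now have $n_1=n_2=\gamma/Q$. Take the unital filters with $\Phi_i(|0\rangle\langle0|)=1-e^{(i)}_{11}$, and $\Phi_i(|k\rangle\langle l|)=e^{(i)}_{kl}$ otherwise. Compress the partial transpose to the span of $|01\rangle,|10\rangle$. By \eqref{entries}, its diagonal entries are at most $\gamma/Q$, and its off-diagonal entries have modulus $\gamma(1+o(1))$. Hence ${\mathcal N}\geq\gamma/2\geq\frac12e^{-(1+\epsilon)\Lambda/2}$ for large $L$. Here $\Lambda/2=\pi mL^2/(16R)$.
\end{proof}

\subsection{Proof of Lemma \ref{blocks}}\label{proofblocks}
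Formulas \eqref{exch} and \eqref{pair} express each block as an integral of rank one forms, given by evaluation of the profiles. Its Hilbert--Schmidt norm is at most the integral of their norms. Lemma \ref{growth} bounds these norms, since it applies on $\cH_{i,j}$ with $\lambda=j+1$. We obtain
\[
\|Z\|_{\rm HS}\leq Cn^{2d}\int\exp\Big(Y\sqrt{8\nu/\pi}-L\nu\sin\alpha+C\nu\Big)\,d\tau\,dp_\perp\ ,
\]
with $\alpha$ and $Y$ as follows.

For $Z=A_{jk}$ we choose $\alpha$ with $\cos^2(\alpha/2)=1-\delta$. Then
\[
Y=\big(\sqrt{R_1(j+1)}+\sqrt{R_2(k+1)}\big)\sin\frac\alpha2\leq\varrho\sqrt n\,\sin\frac\alpha2=\frac{\varrho\sqrt n\,\sin\alpha}{2\sqrt{1-\delta}}\ .
\]
For $Z=B_{jk}$ we choose $\alpha=2\beta$. By \eqref{const}, $R_1\cos^2\beta+R_2\sin^2\beta=\varrho^2\sin^2\beta\cos^2\beta$. So the Schwarz inequality gives
\[
Y=\sqrt{R_1(j+1)}\,\cos\beta+\sqrt{R_2(k+1)}\,\sin\beta\leq\frac{\varrho\sqrt n\,\sin\alpha}2\ .
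\]
Since $\varrho\sqrt{2/\pi}=L\sqrt{m/\Lambda}$, in both cases
\[
Y\sqrt{8\nu/\pi}\leq L\sin\alpha\,\sqrt{\frac{m\nu n}{(1-\delta)\Lambda}}\leq\frac{L\sin\alpha}2\Big(\nu+\frac{mn}{(1-\delta)\Lambda}\Big)\ .
\]
We have $\nu\geq m$ and $\int e^{-\nu}d\tau\,dp_\perp<\infty$. Therefore, once $L\sin\alpha\geq2C+2$,
\[
\|Z\|_{\rm HS}\leq Cn^{2d}\exp\left(\frac{mL\sin\alpha}2\Big(\frac n{(1-\delta)\Lambda}-1\Big)\right)\ .
\]
As $\Lambda$ is proportional to $L^2$, the right hand side is at most $Cn^{2d}e^{Cn/L}$. This gives the first statement for large $L$. If $n\leq(1-2\delta)\Lambda$, the right hand side is at most $CL^{4d}\exp(-\frac12\delta mL\sin\alpha)$, which gives the second. \qed

\section{Concluding remarks}
The quantities $E_R$ and $P_\eta$ increase with the regions. So, for any two nonempty bounded open sets of the time-zero hyperplane translated apart by $L$, both lie between $e^{-CL^2}$ and $e^{-cL^2}$ for large $L$. We have not determined the constant for general shapes, nor the corrections to the leading term for balls.

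The distillable entanglement is at most $E_R$ \cite{HS}. For small $\eta$ it is at least a constant multiple of $P_\eta$, by filtering and hashing \cite{BDSW}. It therefore has the rate given in Theorem \ref{main} as well. Our upper bound does not cover the entanglement of formation.

The estimates of Section 4 concern only the one-particle space, and we expect analogues for free fields with spin. The construction of the separable state relies on the vacuum being quasi-free. Whether the same Gaussian law holds in interacting theories with a mass gap is left open.

\end{document}
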